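\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\ddk}{\dot\Delta_k}
\newcommand{\one}{\mathbf 1}

\title{Sharp maximal regularity for the heat equation\\ in exterior domains, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $L_1$-in-time maximal regularity in $\dot B^s_{p,1}(\Omega)$ for the Dirichlet heat equation in a $C^2$ exterior domain of $\R^n$. For all $n\ge2$, $1\le p\le\infty$ and $s\in\R$, we find the size of the best constant as a function of the length of the time interval. The constant is finite if and only if $-2+1/p<s<1/p$, and it is bounded in time if and only if, in addition, $2\le n/p-s<n$. For $n/p-s<n$ we show that only the Hessian can grow, and we give an integrability condition on the data that prevents this growth. That condition is necessary for nonnegative data and covers the plane. Two global existence results for nonlinear equations follow.
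\end{abstract}

\section*{Introduction}

Let $\Omega$ be an exterior domain of $\R^n$, $n\ge2$. The subject of this paper is the problem
\begin{equation}\label{heat}
u_t-\Delta u=f\ \text{ in }(0,T)\times\Omega,\qquad u=0\ \text{ on }(0,T)\times\partial\Omega,\qquad u|_{t=0}=u_0,
\end{equation}
together with the endpoint estimate
\begin{equation}\label{MR}
\|u\|_{L_\infty(0,T;X)}+\|u_t,\nabla^2u\|_{L_1(0,T;X)}\le C\bigl(\|u_0\|_X+\|f\|_{L_1(0,T;X)}\bigr).
\end{equation}
We write $M_X(T)$ for the best constant, and put $M_X(T)=\infty$ if there is none. A viscosity $\nu$ would only change $T$ into $\nu T$. When $M_X$ is bounded, \eqref{MR} produces global solutions of nonlinear problems by a fixed point argument, even if the perturbation contains second derivatives.

In the whole space $M_X$ is bounded for $X=\dot B^s_{p,1}$, see \cite{BCD}. Danchin and Mucha \cite{DM} proved the same in the half-space and in bounded domains, for $1<p<\infty$ and $-1+1/p<s<1/p$. For exterior domains they obtained an exponential bound in $T$ in this range, and the following uniform bound.

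\begin{theorem}[{\cite[Theorem 3]{DM}}]\label{th:DM}
Let $\Omega$ be of class $C^2$, $n\ge3$, $1<q\le p<\infty$ and $q<n/2$. If $-1+1/p<s<1/p$ and $-1+1/q<s'<1/q-2/n$, then $M_X$ is bounded for $X=\dot B^s_{p,1}\cap\dot B^{s'}_{q,1}(\Omega)$.
\end{theorem}

The memoir \cite{DM2} treats the Stokes system in the same spirit. Later results based on the theorem of Da Prato and Grisvard \cite{DG} give uniform bounds for $u_t$ and $\Delta u$. Iwabuchi \cite{Iw} works on any open set, in Besov spaces defined through the Dirichlet Laplacian. Ri and Farwig \cite{RF} work in nonhomogeneous spaces, which are the usual ones for $1<p<\infty$ and $-2+1/p<s<1/p$. These bounds do not control $\nabla^2u$ uniformly in time outside an obstacle. For the half-space and for rough bounded domains we refer to \cite{DHMT,BG}. It is also known that $\nabla u$ may decay more slowly outside an obstacle than in $\R^n$ \cite{MS,GT}. As far as we know, it has remained open whether the second space and the restrictions in Theorem \ref{th:DM} are needed.

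We answer this question by computing $M_X(T)$. Let $X=\dot B^s_{p,1}(\Omega)$ with $1\le p\le\infty$, and set
$$\sigma:=\frac np-s.$$
In a $C^2$ domain, $M_X(T)$ is finite exactly when $-2+1/p<s<1/p$. For $T\ge3$ it is then comparable to the function $\Phi_\sigma(T)$ given by the following table.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
&\sigma<2&2\le\sigma<n&\sigma=n&\sigma>n\\ \hline
n\ge3&T^{1-\sigma/2}&1&\log T&T^{(\sigma-n)/2}\\
n=2&T^{1-\sigma/2}/\log T&\text{(empty)}&\log\log T&T^{\sigma/2-1}/\log T
\end{array}
$$
For the intersection of two such spaces, the larger value of $\sigma$ decides. Theorem \ref{th:DM} lies in the second column, since its hypotheses imply $2<n/q-s'<n$. The table shows that for $n\ge3$ every finite $p$ allows a uniform estimate in a single space, and that the endpoint $\sigma=2$ is included. It also shows that the second space cannot be dropped for $X=\dot B^0_{n,1}$, and that Theorem \ref{th:DM} is false in the plane.

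We also describe what remains true when $\sigma<2$. The bound for $u$, $u_t$ and $\Delta u$ is uniform without any extra hypothesis. The bound for $\nabla^2u$ is uniform as soon as the data are integrable against $|x|^{2-n}$. Both statements hold for $n=2$.

From \cite{DM} we take the idea of cutting the solution off near the obstacle and reducing \eqref{MR} to a local bound of lower order. There, following \cite{MS}, that bound comes from $L_p$--$L_q$ decay. Here we integrate in time first and then use the maximum principle, which gives the exact exponents. The logarithms in the plane are those of the heat kernel estimates of \cite{GS}, and we prove the simple versions that we need. The lower bounds rest on two observations: the heat flux into the obstacle is a linear functional of $\nabla^2u$, and for $\sigma\ge n$ the mass that escapes to infinity is too large.

Section \ref{s:tools} collects facts on Besov spaces and on the heat semigroup. The main theorems are stated and proved in Section \ref{s:main}. Section \ref{s:appl} contains the nonlinear applications.

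\section{Tools}\label{s:tools}

Throughout, $\Omega=\R^n\setminus\overline\cO$ is connected, and $\cO$ is a nonempty bounded open set with $C^{1,\alpha}$ boundary, $0<\alpha<1$. Let $D_r=\{|x|<r\}$. After a translation and a dilation, $D_{r_0}\subset\cO\subset\overline\cO\subset D_1$. We set
$$K=\Omega\cap D_4,\qquad d(x)=\operatorname{dist}(x,\partial\Omega),\qquad \Sigma_\ep=\{x\in\Omega: d(x)<\ep\}.$$
We fix a smooth radial $\eta:\R^n\to[0,1]$ with $\eta=0$ on $D_1$ and $\eta=1$ outside $D_2$. We write $\kappa=1-\eta$ and $[\Delta,\eta]w=2\nabla\eta\cdot\nabla w+w\Delta\eta$. Finally,
$$\ell(t)=\log(e+t)\ \text{ if }n=2,\qquad \ell(t)=1\ \text{ if }n\ge3.$$
Implicit constants depend only on $\Omega$ and the indices, unless stated otherwise.

\subsection{Besov spaces}

Let $(\ddk)_{k\in\mathbb Z}$ be a Littlewood--Paley decomposition with low frequency cut-offs $\dot S_k$. As in \cite{BCD,DM}, $\dot B^s_{p,1}(\R^n)$ consists of the tempered distributions $F$ such that $\|\dot S_kF\|_\infty\to0$ as $k\to-\infty$ and $\sum_k2^{ks}\|\ddk F\|_p<\infty$. It is complete if $\sigma\ge0$. Spaces on domains are defined by restriction, with the quotient norm. Unless stated otherwise,
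$$X=\dot B^s_{p,1}(\Omega),\qquad B^\tau=B^\tau_{p,1}(\Omega).$$

A \emph{block of wavelength $\rho$} is a function $g\in L_p(\R^n)$ with spectrum in $\{1/2\le\rho|\xi|\le2\}$. It satisfies \cite[Chapter 2]{BCD}
$$\|\nabla^mg\|_p\lesssim\rho^{-m}\|g\|_p,\qquad\|g\|_\infty\lesssim\rho^{-n/p}\|g\|_p,\qquad\|e^{t\Delta}g\|_p\lesssim e^{-ct/\rho^2}\|g\|_p,$$
where $e^{t\Delta}$ always denotes the heat semigroup of $\R^n$. Moreover $g=\Delta g_1$ for a block $g_1$ with $\|g_1\|_p\lesssim\rho^2\|g\|_p$. The definitions give
\begin{align}
\|\nabla^2F\|_X&\lesssim\|F\|_{B^{s+2}}&&\text{if }s>-2,\label{hess}\\
|\langle F,\psi\rangle|&\lesssim\|F\|_X\|\psi\|_{\dot B^{-s}_{p',\infty}(\R^n)}&&\text{if }\psi\in C_c^\infty(\Omega).\label{dual}
\end{align}
The norm of $\psi$ in \eqref{dual} is finite when $\sigma>0$.

\begin{lemma}\label{l:loc}
Assume that $\sigma>0$.
\begin{enumerate}
\item[(a)] If $\theta\in C_c^\infty(\R^n)$, then $\|\theta F\|_{B^s_{p,1}(\R^n)}\lesssim_\theta\|F\|_{\dot B^s_{p,1}(\R^n)}$.
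\item[(b)] If $\sigma<n$ and $F$ is supported in $D_3$, then $\|F\|_{\dot B^s_{p,1}(\R^n)}\lesssim\|F\|_{B^s_{p,1}(\R^n)}$.
\item[(c)] If a distribution $F$ on $\Omega$ vanishes outside $\overline{D_2}$, then $\|F\|_X\approx\|F\|_{B^s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $\dot S_0F$ is bounded together with its derivatives. Next, suppose that $F$ is supported in $D_3$ and that its moments of order less than $N$ vanish. Taylor's formula gives $\|\ddk F\|_p\lesssim2^{k(N+n/p')}\|F\|_{B^s_{p,1}}$ for $k\le0$. As $s+n/p'=n-\sigma$, the case $N=0$ proves (b). For (c), take an extension supported in $D_3$. Subtract a smooth function supported in $\cO$ that has the same moments of order less than $N$, with $N>\sigma-n$. This gives one inequality, and (a) gives the other.
\end{proof}

We quote the following facts, valid for $1\le p\le\infty$.

\begin{proposition}\label{p:known}
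\begin{enumerate}
\item[(a)] $(L_p(\Omega),W^3_p(\Omega))_{\tau/3,1}\hookrightarrow B^\tau$ for $0<\tau<3$.
\item[(b)] $\|F\|_{B^{\tau+2}_{p,1}(K)}\lesssim\|F\|_{B^\tau_{p,1}(K)}+\|\nabla^2F\|_{B^\tau_{p,1}(K)}$ for all $\tau\in\R$.
\item[(c)] Every weakly convergent sequence in $B^\tau_{p,1}(K)$ converges in norm.
\end{enumerate}
\end{proposition}

Item (a) follows from Stein's extension theorem \cite{St}. Item (b) follows by iterating the equivalence $\|F\|_{B^{\tau+1}_{p,1}}\approx\|F,\nabla F\|_{B^\tau_{p,1}}$ on Lipschitz domains \cite{SY,Tr}. As for (c), Rychkov's extension operator \cite{Ry} and compactly supported wavelets \cite{Tr} embed the space in an $\ell_1$-sum of finite dimensional spaces. Such a sum has the Schur property.

\subsection{The Dirichlet heat semigroup}

Let $S(t)$ be the Dirichlet heat semigroup of $\Omega$, $k_t(x,y)$ its symmetric kernel, and $G_t$ the Gauss kernel. On any open set, $0\le k_t\le G_t(x-y)$ and $|\partial_tk_t|\lesssim t^{-1}G_{Ct}(x-y)$, see \cite[Chapter 6]{Ou}. Hence
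\begin{equation}\label{anal}
t\|\Delta S(t)\phi\|_p\lesssim\|\phi\|_p\qquad(1\le p\le\infty).
\end{equation}
We also use the boundary Schauder estimate \cite[Chapter IV]{Li}. If $w$ is caloric in $(t-r^2,t]\times(\Omega\cap B(x,r))$, $r\le1$, and vanishes on $\partial\Omega$, then
$$r|\nabla w|+r^{1+\alpha}[\nabla w]_\alpha\lesssim\sup|w|$$
on the cylinder of half the size. Here $[\,\cdot\,]_\alpha$ is the parabolic H\"older seminorm. Apply this to $w=k_\cdot(\cdot,y)$ with $r=\sqrt t/2$. Then apply interior estimates to $\nabla w-\nabla w(t,x)$ on a cylinder of size $\min(d(x),\sqrt t)/8$. For $t\le1$ this gives $|\nabla_xk_t|\lesssim t^{-1/2}G_{Ct}(x-y)$ and
\begin{equation}\label{K3}
\sum_{m\le3}|\nabla_x^mk_t(x,y)|\lesssim t^{-3/2}\Bigl(1+\frac{\sqrt t}{d(x)}\Bigr)^{2-\alpha}G_{Ct}(x-y).
\end{equation}
The gradient bound, symmetry and the semigroup law give, for all $t>0$,
\begin{equation}\label{K1}
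k_t(x,y)\lesssim\frac{d(y)}{\min(1,\sqrt t)}\,G_{Ct}(x-y).
\end{equation}

Put $\omega(r)=\max(r,r^n)$. For $\ep\le r$ we have $|\Sigma_\ep\cap B(x,r)|\lesssim r^n\omega(\ep)/\omega(r)$. If $\theta$ is a Schwartz function and $\theta_r=r^{-n}\theta(\cdot/r)$, Schur's test therefore yields
\begin{equation}\label{layer}
\|\theta_r*\phi\|_{L_p(\Sigma_\ep)}\lesssim\Bigl(\frac{\omega(\ep)}{\omega(r)}\Bigr)^{\frac1p}\|\phi\|_p,\qquad
\|\theta_r*(\one_{\Sigma_\ep}\phi)\|_p\lesssim\Bigl(\frac{\omega(\ep)}{\omega(r)}\Bigr)^{\frac1{p'}}\|\phi\|_p.
\end{equation}
Let $\chi_\ep$ be smooth, equal to $0$ on $\overline\cO\cup\Sigma_{\ep/2}$ and to $1$ on $\Omega\setminus\Sigma_\ep$, with $|\nabla^m\chi_\ep|\lesssim\ep^{-m}$.

\begin{definition}
A \emph{solution} of \eqref{heat} is a function $u\in C([0,T];\mathcal D'(\Omega))$ with $e^{-|x|}u\in L_1((0,T)\times\Omega)$, which satisfies the equation and the initial condition in the sense of distributions, and such that
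\begin{equation}\label{BC}
\lim_{\ep\to0}\frac1\ep\int_0^T\!\!\int_{\Sigma_\ep}|u|\,dx\,dt=0.
\end{equation}
\end{definition}

For $u\in L_1(0,T;B^{1/p}_{p,1}(K))$, condition \eqref{BC} means that the trace vanishes. Indeed, in a boundary chart the restrictions of an element of $B^{1/p}_{p,1}$ to the translates of the boundary graph vary continuously in $L_p$. If $e^{-|x|}u_0\in L_1$, then $S(t)u_0$ is a solution with $f=0$, since \eqref{K1} gives $S(t)\one_{\Sigma_\ep}\lesssim_T\min(1,\ep^2/t)e^{-|x|}$.

\begin{lemma}\label{l:uniq}
Problem \eqref{heat} has at most one solution.
\end{lemma}

\begin{proof}
Let $u$ have zero data, let $\phi\in C_c^\infty(\Omega)$, and put $\psi(t)=S(t_0-t)\phi$. This function has Gaussian decay. For small $\ep$ it satisfies $|\psi|\lesssim\ep$ and $|\nabla\psi|\lesssim1$ on $\Sigma_\ep$, with constants depending on $\phi$. Testing with $\chi_\ep\psi$, we get
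$$\langle u(t_0),\phi\rangle=\int_0^{t_0}\!\!\int_\Omega u\,(2\nabla\chi_\ep\cdot\nabla\psi+\psi\Delta\chi_\ep)\,dx\,dt,$$
which tends to $0$ by \eqref{BC}.
\end{proof}

We may thus write $S(t)u_0$ for the solution with $f=0$ whenever it exists. The next lemma shows how $S(t)$ acts on blocks, which need not vanish on $\partial\Omega$.

\begin{lemma}\label{l:block}
Let $g$ be a block of wavelength $\rho$ with $\|g\|_p=1$. Put $a=\min(2,n/p)$ and $a'=\min(2,n/p')$. Then
\begin{equation}\label{block}
t\|\Delta S(t)g\|_p\lesssim
\begin{cases}
\min\{(\sqrt t/\rho)^{1/p},(\rho/\sqrt t)^{2-1/p}\}&\text{if }\rho\le1,\ t\le1,\\
\rho^{2-1/p}\,t^{-a'/2}&\text{if }\rho\le1,\ t\ge1,\\
\min\{(\sqrt t/\rho)^{a},(\rho/\sqrt t)^{a'}\}&\text{if }\rho\ge1,\ t\ge1.
\end{cases}
\end{equation}
For $\sqrt t\ge\rho$, the same bounds hold for $\|S(t)g\|_p$. For $\sqrt t\le\rho$, it is enough that the spectrum of $g$ lie in $\{\rho|\xi|\le2\}$.
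\end{lemma}

\begin{proof}
Let $\ep=\sqrt t\le\rho$. Use $\Delta S(t)(\chi_\ep g)=S(t)\Delta(\chi_\ep g)$, and apply \eqref{anal} to $(1-\chi_\ep)g$. Since $g=\theta_\rho*g$ for a suitable $\theta$, \eqref{layer} gives
$$t\|\Delta S(t)g\|_p\lesssim t\|\Delta g\|_p+\|g,\ep\nabla g\|_{L_p(\Sigma_\ep)}\lesssim\frac t{\rho^2}+\Bigl(\frac{\omega(\sqrt t)}{\omega(\rho)}\Bigr)^{1/p}.$$
Now let $\sqrt t\ge\rho$. On $\Omega$ write $g=\Delta(\chi_\rho g_1)+g_2$, where $\Delta g_1=g$. The function $g_2$ vanishes outside $\Sigma_\rho$, and $\|g_2\|_p\lesssim1$. By \eqref{anal}, \eqref{K1} and \eqref{layer},
$$\|S(t)g\|_p\lesssim\frac{\rho^2}t+\frac{\min(1,\rho)}{\min(1,\sqrt t)}\Bigl(\frac{\omega(\rho)}{\omega(\sqrt t)}\Bigr)^{1/p'}.$$
Finally $t\|\Delta S(t)g\|_p\lesssim\|S(t/2)g\|_p$. Inserting the values of $\omega$ gives \eqref{block}.
\end{proof}

Our information on large times comes from the maximum principle.

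\begin{lemma}\label{l:max}
Let $\zeta(t,x)=\int_0^te^{\tau\Delta}\one_{D_{r_0}}(x)\,d\tau$. For $x\in\Omega$,
\begin{align}
\int_0^\infty S(t)\one_K(x)\,dt&\lesssim|x|^{2-n},\label{green}\\
1-S(t)1(x)&\gtrsim\zeta(t,x)/\ell(t)\qquad(t\ge1),\label{hit}\\
S(t)1(x)&\lesssim\log(e+|x|)/\ell(t).\label{surv}
\end{align}
\end{lemma}

\begin{proof}
The function $b=r_0^{-1}|x|^{2-n}-|x|^{1-n}$ is nonnegative in $\Omega$, and $-\Delta b=(n-1)|x|^{-n-1}\gtrsim\one_K$. Comparing $\int_0^tS(\tau)\one_K\,d\tau$ with a multiple of $b$ gives \eqref{green}.

The function $\zeta$ is caloric in $\Omega$ and vanishes at time $0$. Up to time $t$ it is bounded by $\zeta(t,0)$, which is comparable to $\ell(t)$ for $t\ge1$. Hence $1-S(t)1\ge\zeta(t,\cdot)/\zeta(t,0)$, and \eqref{hit} follows. Inequality \eqref{surv} is trivial unless $n=2$ and $t\ge1$. In that case it follows from
$$\zeta(t,0)-\zeta(t,x)\lesssim1+\int_1^\infty\min(\tau^{-1},|x|\tau^{-3/2})\,d\tau\lesssim\log(e+|x|).\qedhere$$
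\end{proof}

\section{Estimates for the heat equation}\label{s:main}

We call the pair $(s,p)$, with $1\le p\le\infty$, \emph{admissible} if
$$-2+\frac1p<s<\frac1p\qquad\text{and}\qquad s+1-\frac1p<\alpha.$$
Then $0<\sigma<n+1$. In a $C^2$ domain the second condition is no restriction, since $\alpha$ may be taken close to $1$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $n\ge2$, $1\le p\le\infty$, $s\in\R$ and $X=\dot B^s_{p,1}(\Omega)$.
\begin{enumerate}
\item[(i)] Let $(s,p)$ be admissible. For all $u_0\in X$ and $f\in L_1(0,T;X)$, problem \eqref{heat} has a unique solution. It belongs to $C([0,T];X)$, and
$$M_X(T)\approx\Phi_\sigma(T)\qquad\text{for all }T\ge3.$$
\item[(ii)] If $(\tilde s,\tilde p)$ is also admissible, $\tilde X=\dot B^{\tilde s}_{\tilde p,1}(\Omega)$ and $\tilde\sigma=n/\tilde p-\tilde s$, then
$$M_{X\cap\tilde X}(T)\approx\Phi_{\max(\sigma,\tilde\sigma)}(T)\qquad\text{for all }T\ge3.$$
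\item[(iii)] If $s\ge1/p$ or $s\le-2+1/p$, then $M_X(T)=\infty$ for every $T>0$.
\end{enumerate}
In particular, in a $C^2$ domain, \eqref{MR} holds with $C$ independent of $T$ if and only if
$$-2+\frac1p<s<\frac1p\qquad\text{and}\qquad2\le\frac np-s<n.$$
\end{theorem}

The second theorem gives uniform estimates that remain valid for $\sigma<2$. Let
$$Y=L_1(\Omega;|x|^{2-n}dx),$$
so that $Y=L_1(\Omega)$ in the plane.

\begin{theorem}\label{th:unif}
Let $n\ge2$ and let $(s,p)$ be admissible.
\begin{enumerate}
\item[(i)] The estimate
$$\|u\|_{L_\infty(0,T;X)}+\|u_t,\Delta u\|_{L_1(0,T;X)}\le C\bigl(\|u_0\|_X+\|f\|_{L_1(0,T;X)}\bigr)$$
holds with $C$ independent of $T$ if and only if $\sigma<n$.
\item[(ii)] If $\sigma<n$, then, with $C$ independent of $T$,
$$\|u\|_{L_\infty(0,T;X\cap Y)}+\|u_t,\nabla^2u\|_{L_1(0,T;X)}\le C\bigl(\|u_0\|_{X\cap Y}+\|f\|_{L_1(0,T;X\cap Y)}\bigr).$$
\item[(iii)] Let $f=0$ and $0\le u_0\in X\cap L_{1,\rm loc}(\overline\Omega)$. If $\nabla^2u\in L_1(0,\infty;X)$, then $u_0\in Y$.
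\end{enumerate}
\end{theorem}

The condition $\sigma<n$ holds in the whole range $-1+1/p<s<1/p$ of \cite{DM}. Part (i) amounts to comparing $X$ with the Besov space of the Dirichlet Laplacian, where the estimate is known \cite{Iw}. For Sobolev spaces outside a convex obstacle, such a comparison was made in \cite{KVZ}.

For the upper bounds it is enough to treat $f=0$ and to bound $\nabla^2u$, or $\Delta u$ in Theorem \ref{th:unif}(i), in $L_1(0,T;X)$. The source term is then handled by Duhamel's formula and Minkowski's inequality. The other norms follow from $u_t=\Delta u+f$ and $u(t)=u_0+\int_0^tu_t\,d\tau$. Except in Section \ref{s:out}, the pair $(s,p)$ is admissible.

\subsection{Short times}

\begin{proposition}\label{p:short}
We have
\begin{equation}\label{smooth}
\|S(t)\phi\|_{B^{s+2}}\lesssim t^{-1-s/2}\|\phi\|_p\qquad(0<t\le1).
\end{equation}
For every $\phi\in B^s$ the solution $S(t)\phi$ exists, and
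\begin{equation}\label{short}
\int_0^2\|S(t)\phi\|_{B^{s+2}}\,dt+\|S(1/2)\phi\|_p\lesssim\|\phi\|_{B^s}.
\end{equation}
\end{proposition}

\begin{proof}
Let $w=S(t)\phi$ with $\|\phi\|_p=1$. Choose a smooth compactly supported vector field $V$ that points strictly into $\Omega$ along $\partial\Omega$. For $0<h\le h_0\le1$, the map $\Theta_h(x)=x+hV(x)$ is a diffeomorphism with uniform bounds, and it sends $\Omega$ into $\Omega\setminus\Sigma_{ch}$. Sum \eqref{K3} over dyadic layers, using \eqref{layer} and $2-\alpha-1/p>0$. For $h\le\sqrt t$ this gives
$$N(h):=\sum_{m\le3}\|\nabla^mw\|_{L_p(\Omega\setminus\Sigma_{ch})}\lesssim t^{-3/2}(\sqrt t/h)^{2-\alpha-1/p}.$$
Put $w_\ep=3w\circ\Theta_\ep-3w\circ\Theta_{2\ep}+w\circ\Theta_{3\ep}$. Then $w_\ep-w$ is a third difference of $h\mapsto w\circ\Theta_h$, whence
$$|w_\ep-w|\lesssim\int_0^{3\ep}h^2|\nabla^3w|\circ\Theta_h\,dh.$$
For $3\ep\le h_0\sqrt t$ we obtain
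$$\|w-w_\ep\|_p+\ep^3\|w_\ep\|_{W^3_p}\lesssim\int_0^{3\ep}h^2N(h)\,dh+\ep^3N(\ep)\lesssim(\ep/\sqrt t)^{1+\alpha+1/p}.$$
For larger $\ep$ we use $\|w\|_p\le1$. Since $0<s+2<1+\alpha+1/p$, Proposition \ref{p:known}(a) gives \eqref{smooth}.

Next let $w(t)=S(t)g$, where $g$ is a block of wavelength $\rho\le1$ and $\|g\|_p=1$. We have
$$w(t)=S(1/2)w(1/2)-\int_t^1S(\tau/2)\Delta w(\tau/2)\,d\tau.$$
Hence \eqref{smooth} and Lemma \ref{l:block} give
\begin{align*}
\int_0^1\|w\|_{B^{s+2}}\,dt+\|w(1/2)\|_p&\lesssim\|w(1/2)\|_p+\int_0^1\tau^{-s/2}\|\Delta w(\tau/2)\|_p\,d\tau\\
&\lesssim\rho^{2-1/p}+\int_0^\infty\tau^{-s/2}\min\Bigl\{\Bigl(\frac{\sqrt\tau}\rho\Bigr)^{\frac1p},\Bigl(\frac\rho{\sqrt\tau}\Bigr)^{2-\frac1p}\Bigr\}\frac{d\tau}\tau\lesssim\rho^{-s}.
\end{align*}
The last step uses $-2+1/p<s<1/p$. The same computation with $\rho=1$ applies when the spectrum of $g$ lies in $\{|\xi|\le2\}$. For $1\le t\le2$, \eqref{smooth} gives $\|w(t)\|_{B^{s+2}}\lesssim\|w(1/2)\|_p$.

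Now sum over the nonhomogeneous Littlewood--Paley decomposition of an extension of $\phi$. The series converges in $L_1(0,2;B^{s+2})$, so its sum has zero trace and solves \eqref{heat}. It is continued to later times by the semigroup on $L_p$.
\end{proof}

\subsection{Large times}

Let $u=S(\cdot)u_0$, and put
$$F=[\Delta,\eta]u,\qquad J(t_1,t_2)=\int_{t_1}^{t_2}\|u\|_{L_1(K)}\,dt.$$
Then $\kappa u$ solves \eqref{heat} with source $F$, and $\eta u$ solves the heat equation on $\R^n$ with source $-F$. The function $F$ is supported in $\{1\le|x|\le2\}$, so interior regularity gives
\begin{equation}\label{F}
\|F(t)\|_{C^2}\lesssim J(t-1,t)\qquad(t\ge1).
\end{equation}
For $t\ge2$ we write $\kappa u(t)=S(1)(\kappa u(t-1))+\int_{t-1}^tS(t-\tau)F(\tau)\,d\tau$. By \eqref{smooth}, $S(1)$ maps $L_1$ to $B^{s+2}$. With \eqref{short} and \eqref{F}, we get
\begin{equation}\label{inner}
\int_2^T\|\kappa u\|_{B^{s+2}}\,dt\lesssim J(0,T).
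\end{equation}
For the outer part, Duhamel's formula on $\R^n$ gives, for $2\le t_0\le T$ and $k\in\mathbb Z$,
\begin{equation}\label{outer}
4^k\int_{t_0}^T\|\ddk(\eta u)\|_p\,dt\lesssim\|\ddk(\eta u)(t_0)\|_p+\int_{t_0}^T\|\ddk F\|_p\,dt.
\end{equation}
From now on $T\ge3$, and
$$\Lambda(T)=\int_1^Tt^{(\sigma-n)/2}\frac{dt}{t\,\ell(t)}.$$
Thus $\Lambda\approx1$ if $\sigma<n$, and $\Lambda\approx\Phi_\sigma$ if $\sigma\ge n$.

\subsubsection*{First step: data supported near the obstacle}

Let $u_0$ vanish outside $\overline{D_2}$, with $\|u_0\|_{B^s}=1$. We claim that
\begin{gather}
J(0,\infty)\lesssim1,\qquad\|u(t)\|_1+J(t,\infty)\lesssim1/\ell(t)\quad(t\ge1),\label{mass}\\
\int_0^T\|\nabla^2u\|_X\,dt\lesssim\Lambda(T).\label{comp}
\end{gather}

By \eqref{short}, $\|u(1)\|_\infty\lesssim1$. Moreover
$$\eta u(1)=e^\Delta(\eta u_0)-\int_0^1e^{(1-\tau)\Delta}F(\tau)\,d\tau.$$
Here $\eta u_0$ and $F$ are supported in $\overline{D_2}$, and are bounded in $B^s_{p,1}$ and $L_1(0,1;B^s_{p,1})$ respectively. If $|x|\ge3$, each derivative of $G_{1-\tau}(x-\cdot)$ is $O(e^{-c|x|^2})$ on $D_{5/2}$, uniformly in $\tau$. Hence $|u(1,x)|\lesssim e^{-c|x|^2}$ in $\Omega$. By symmetry of the kernel and \eqref{surv},
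$$\|u(t)\|_1\le\int_\Omega|u(1)|\,S(t-1)1\,dx\lesssim1/\ell(t).$$
Likewise \eqref{green} gives $J(t,\infty)\lesssim\|u(t)\|_1$. Together with \eqref{short}, this proves \eqref{mass}.

In \eqref{comp}, the interval $(0,2)$ and the part $\kappa u$ are covered by \eqref{hess}, \eqref{short} and \eqref{inner}. It remains to bound $\sum_k2^{ks}I_k$, where
$$I_k=4^k\int_2^T\|\ddk(\eta u)\|_p\,dt.$$
The terms with $k\ge0$ have a bounded sum, by \eqref{outer} with $t_0=2$, \eqref{smooth}, \eqref{F} and \eqref{mass}.

For $k<0$, put $t_k=4^{-k}$ and $T_k=\min(T,t_k)$, and recall that $\|\ddk w\|_p\lesssim2^{kn/p'}\|w\|_1$. On $(2,T_k)$ we use \eqref{mass} directly. If $t_k<T$, we use \eqref{outer} with $t_0=t_k$ on the remaining interval, followed by \eqref{F} and \eqref{mass}. This yields
$$I_k\lesssim2^{kn/p'}\frac{T_k}{t_k\,\ell(T_k)},\qquad\text{so that}\qquad
\sum_{k<0}2^{ks}I_k\lesssim\sum_{k<0}t_k^{(\sigma-n)/2}\frac{T_k}{t_k\,\ell(T_k)}\lesssim\Lambda(T).$$
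In the last sum, the terms with $t_k>T$ decrease geometrically because $\sigma<n+2$. This proves \eqref{comp}.

\subsubsection*{Second step: general data}

Let $u_0\in X$ have an extension $U_0$ of norm $1$ in $\dot B^s_{p,1}(\R^n)$. Put $g_j=\dot\Delta_jU_0$ and $v=e^{t\Delta}U_0$, so that $\int_0^\infty\|\nabla^2v\|_X\,dt\lesssim1$. Fix $\theta\in C_c^\infty(\R^n)$ equal to $1$ on $D_4$. Bounding the low frequencies in $L_\infty$, we find
\begin{equation}\label{vloc}
\int_0^T\|\theta v\|_{B^{s+2}_{p,1}}\,dt\lesssim\sum_{j\ge0}2^{js}\|g_j\|_p+\sum_{j<0}2^{j\sigma}\min(T,4^{-j})\,2^{js}\|g_j\|_p\lesssim T^{(1-\sigma/2)_+}.
\end{equation}
The solution of \eqref{heat} is
\begin{equation}\label{split}
u(t)=\eta v(t)+S(t)(\kappa u_0)+\int_0^tS(t-\tau)[\Delta,\eta]v(\tau)\,d\tau.
\end{equation}
Both $\kappa u_0$ and $[\Delta,\eta]v$ are supported in $\overline{D_2}$. They are controlled in $B^s$ and $L_1(0,T;B^s)$ by Lemma \ref{l:loc}(a) and \eqref{vloc}. Writing $\eta v=v-\kappa v$ and applying the first step, we get
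\begin{equation}\label{gen}
\int_0^T\|\nabla^2u\|_X\,dt\lesssim\Lambda(T)\,T^{(1-\sigma/2)_+}\|u_0\|_X,\qquad J(0,T)\lesssim T^{(1-\sigma/2)_+}\|u_0\|_X.
\end{equation}
This proves existence. It also proves the upper bound in Theorem \ref{th:main}(i), except for the factor $1/\log T$ when $n=2$ and $\sigma<2$.

\subsubsection*{Third step: reduction to a local bound}

Assume that $\sigma<n$. By Lemma \ref{l:loc}(a,b) and \eqref{gen},
$$\|\eta u(2)\|_{\dot B^s_{p,1}(\R^n)}\lesssim\|u(2)\|_X\lesssim\|u_0\|_X,\qquad\|F\|_{\dot B^s_{p,1}(\R^n)}\lesssim\|F\|_{C^2}.$$
Multiply \eqref{outer}, with $t_0=2$, by $2^{ks}$ and sum over $k$. Adding \eqref{inner} and the bound on $(0,2)$, we obtain
\begin{equation}\label{red}
\int_0^T\|\nabla^2u\|_X\,dt\lesssim\|u_0\|_X+J(0,T).
\end{equation}
This is the analogue, in our range, of the second inequality in \cite[Theorem 4]{DM}.

We now improve the bound for $J$ when $\sigma<2$. Let $g$ be a block of wavelength $\rho\ge1$. Formula \eqref{split} and \eqref{green} show that $\int_0^\infty|S(t)g|\,dt\lesssim\rho^2\|g\|_\infty$ everywhere in $\Omega$. Put $m=\min(T,\rho^2)$. On $K$, \eqref{surv} gives
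$$\int_0^m|S(t)g|\,dt\le\|g\|_\infty\int_0^mS(t)1\,dt\lesssim\frac m{\ell(m)}\|g\|_\infty.$$
If $m<T$, then $m=\rho^2$, and on $K$ we also have
$$\int_m^\infty|S(t)g|\,dt\le S(m)\int_0^\infty|S(t)g|\,dt\lesssim\frac m{\ell(m)}\|g\|_\infty.$$
Now $\|g\|_\infty\lesssim\rho^{-\sigma}\rho^{-s}\|g\|_p$, and
$$\rho^{-\sigma}\frac m{\ell(m)}\le\frac{m^{1-\sigma/2}}{\ell(m)}\lesssim\frac{T^{1-\sigma/2}}{\ell(T)}.$$
By \eqref{vloc} and \eqref{split}, the blocks with $\rho\le1$ contribute a bounded amount to $J$. Summing over the blocks, and using \eqref{gen} when $\sigma\ge2$, we conclude that for every admissible pair
\begin{equation}\label{J}
J(0,T)\lesssim\Phi_\sigma(T)\|u_0\|_X.
\end{equation}
With \eqref{red}, this completes the upper bound in Theorem \ref{th:main}(i).

For Theorem \ref{th:main}(ii), suppose that $\sigma\le\tilde\sigma$. The norms in $\tilde X$ are bounded by part (i). So are those in $X$ if $\sigma\ge n$, since then $\Phi_\sigma\lesssim\Phi_{\tilde\sigma}$. If $\sigma<n$, combine \eqref{red} in $X$ with \eqref{J} in $\tilde X$.

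For Theorem \ref{th:unif}(ii), \eqref{green} gives $J(0,\infty)\lesssim\|u_0\|_Y$, and we apply \eqref{red}. Moreover $S(t)$ is a contraction on $Y$, because $|x|^{2-n}$ is positive and harmonic in $\Omega$.

\begin{remark}\label{r:more}
Each bound for $\nabla^2u$ above comes from a bound for $\sum_k2^{k(s+2)}\|\ddk U\|_p$, where $U$ extends $u$. For $p<\infty$ it therefore also controls $\nabla u$ in $L_1(0,T;\dot B^{s+1}_{p,1}(\Omega))$ if $\sigma\ge1$, and $u$ in $L_1(0,T;\dot B^{s+2}_{p,1}(\Omega))$ if $\sigma\ge2$.
\end{remark}

\subsubsection*{Fourth step: the Laplacian}

Let $\sigma<n$. In the notation of Lemma \ref{l:block}, this gives $-a'<s<a$. We first show that
\begin{equation}\label{lap}
\|\Delta S(t)\phi\|_X\lesssim t^{-1-s/2}\|\phi\|_p\qquad(t\ge1).
\end{equation}
Let $\psi$ be the extension of $\Delta S(t)\phi$ by zero. For $h\in L_{p'}$ we have $\langle\ddk\psi,h\rangle=\langle\phi,\Delta S(t)\ddk h\rangle$. Apply Lemma \ref{l:block} in $L_{p'}$, with $\rho=2^{-k}$:
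$$t\|\ddk\psi\|_p\lesssim\|\phi\|_p\times\begin{cases}\min\{(\sqrt t/\rho)^{a'},(\rho/\sqrt t)^a\}&\text{if }\rho\ge1,\\ \rho^{1+1/p}\,t^{-a/2}&\text{if }\rho\le1.\end{cases}$$
Multiplying by $\rho^{-s}$ and summing gives \eqref{lap}. When $p=\infty$, the last assertion of the lemma ensures that $\|\dot S_k\psi\|_\infty\to0$.

Now let $w=S(\cdot)g$, where $g$ is a block of any wavelength $\rho$. We have
$$\Delta w(t)=-\int_t^\infty\Delta S(\tau/2)\Delta w(\tau/2)\,d\tau.$$
Hence \eqref{lap} and \eqref{block} give
$$\int_2^\infty\|\Delta w\|_X\,dt\lesssim\int_1^\infty\tau^{-s/2}\|\Delta w(\tau)\|_p\,d\tau\lesssim\rho^{-s}\|g\|_p.$$
We sum over the blocks of $U_0$ and use \eqref{gen} on $(0,2)$. This proves the estimate in Theorem \ref{th:unif}(i).

\subsection{Lower bounds}

Since $M_X(T)\ge1$, and likewise for $X\cap\tilde X$, only large $T$ and the cases $\sigma<2$ and $\sigma\ge n$ need attention.

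\subsubsection*{The flux into the obstacle}

With $r=|x|$, set
$$\Psi_{ij}=-\frac{r\,\eta'(r)}{n-1}\Bigl(\delta_{ij}-\frac{x_ix_j}{r^2}\Bigr)\in C_c^\infty(\Omega).$$
A direct computation gives $\sum_j\partial_j\Psi_{ij}=\partial_i\eta$. Therefore, by \eqref{dual},
$$\Bigl|\int_\Omega u\,\Delta\eta\,dx\Bigr|=\Bigl|\sum_{i,j}\langle\partial_i\partial_ju,\Psi_{ij}\rangle\Bigr|\lesssim\|\nabla^2u\|_X.$$
On the other hand,
$$-\int_0^TS(t)\Delta\eta\,dt=\eta-S(T)\eta\ge(1-S(T)1)-\kappa.$$
Let $u=S(\cdot)u_0$, where $u_0\ge0$ and $e^{-|x|}u_0\in L_1$. Integrating the last inequality against $u_0$ and using \eqref{hit}, we get
\begin{equation}\label{flux}
\frac1{\ell(T)}\int_\Omega u_0\,\zeta(T,\cdot)\,dx\lesssim\int_\Omega\kappa u_0\,dx+\int_0^T\|\nabla^2u\|_X\,dt.
\end{equation}

As $T\to\infty$, we have $\liminf\zeta(T,x)/\ell(T)\gtrsim|x|^{2-n}$ in $\Omega$. So \eqref{flux} and Fatou's lemma prove Theorem \ref{th:unif}(iii). The hypothesis $e^{-|x|}u_0\in L_1$ holds there because $u_0$ is nonnegative and tempered.

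Now let $\sigma<2$ and $u_0=\kappa(x/\sqrt T)$. By Lemma \ref{l:loc}(b) and scaling, $\|u_0\|_X\lesssim T^{\sigma/2}$. For $|x|\le\sqrt T$ we have $\zeta(T,x)\gtrsim T^{1-n/2}$. Thus, for large $T$, \eqref{flux} gives
$$\int_0^T\|\nabla^2u\|_X\,dt\gtrsim\frac T{\ell(T)},\qquad\text{whence}\qquad M_X(T)\gtrsim\frac{T^{1-\sigma/2}}{\ell(T)}.$$
The same datum gives the lower bound in Theorem \ref{th:main}(ii) when $\max(\sigma,\tilde\sigma)<2$.

\subsubsection*{The mass that escapes}

Let $\sigma\ge n$. Fix a nonzero $u_0\ge0$ in $C_c^\infty(\{1<|x|<2\})$; constants may depend on it. By Lemma \ref{l:loc}(c), $u_0$ belongs to $X$ for every admissible pair. For $t\ge2$, the solution $u\ge0$ satisfies
\begin{equation}\label{three}
\|u(t)\|_1\lesssim\frac1{\ell(t)},\qquad\|u(t)\|_\infty\lesssim\frac{t^{-n/2}}{\ell(t)},\qquad\int_\Omega|x|^2u(t)\,dx\lesssim\frac t{\ell(t)}.
\end{equation}
The first bound is \eqref{mass}, and it implies the second. The third follows from the first and from $S(t)|x|^2\le|x|^2+2n\int_0^tS(\tau)1\,d\tau$, whose right-hand side is caloric and nonnegative.

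Let $h=(1-|x|^{2-n})_+$ if $n\ge3$, and $h=(\log|x|)_+$ if $n=2$. This function is subharmonic and vanishes near $\partial\Omega$. Hence $S(t)h\ge h$, and $\int hu(t)\,dx\ge\int hu_0\,dx>0$. We have $h\le1$ if $n\ge3$, and $h\le\log t+|x|^2/t^2$ if $n=2$. With \eqref{three}, it follows that $\|u(t)\|_1\gtrsim1/\ell(t)$ for large $t$.

By \eqref{three}, the mass of $u(t)$ outside the shell $\{\sqrt t/A\le|x|\le A\sqrt t\}$ is at most $CA^{-2}/\ell(t)$. Fix a large $A$, and a nonnegative $\vartheta\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on $\{1/A\le|x|\le A\}$. Put $\vartheta^t=\vartheta(\cdot/\sqrt t)$. For each $\delta\in(0,1)$ and all large $t$,
$$\int_\Omega\vartheta^tu(t)\,dx\ge\frac c{\ell(t)},\qquad\int_\Omega\vartheta^tu(\delta t)\,dx\le\frac Ct\int_\Omega|x|^2u(\delta t)\,dx\le\frac{C'\delta}{\ell(t)},$$
with $c$ and $C'$ independent of $\delta$. Fix $\delta$ such that $C'\delta\le c/2$. By scaling, $\|\vartheta^t\|_{\dot B^{-s}_{p',\infty}}\approx t^{(n-\sigma)/2}$. So \eqref{dual} gives, for $t\ge t_1$,
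$$\frac c{2\ell(t)}\le\int_{\delta t}^t\langle\Delta u,\vartheta^t\rangle\,d\tau\lesssim t^{(n-\sigma)/2}\int_{\delta t}^t\|\Delta u\|_X\,d\tau.$$
Multiplying by $t^{(\sigma-n)/2-1}$ and integrating over $(t_1,T)$, we find
$$\Lambda(T)-\Lambda(t_1)\lesssim\int_0^T\|\Delta u\|_X\,dt.$$
This proves the remaining lower bounds in Theorem \ref{th:main}(i,ii), and the necessity of $\sigma<n$ in Theorem \ref{th:unif}(i).

\subsection{The limits on the regularity index}\label{s:out}

It remains to prove Theorem \ref{th:main}(iii). Suppose that $M_X(T)<\infty$ for some $T>0$.

\smallskip
\emph{The case $s\ge1/p$.} Let $\mathcal P$ be the space of polynomials of degree at most $s+1$. Subtracting a Taylor polynomial from the low frequencies of an extension, we see that $X$ maps continuously into $B^{1/p}_{p,1}(K)/\mathcal P$. Take $u_0=\kappa$ and $f=0$. Since $u_t\in L_1(0,T;X)$, the solution is continuous on $[0,T]$ with values in this quotient. It is also continuous in $\mathcal D'(\Omega)$, hence in $B^{1/p}_{p,1}(K)$. Its trace is then continuous in time. But the trace equals $1$ at $t=0$ and vanishes for almost every $t$, a contradiction.

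\smallskip
For the other two cases we use a boundary layer. Let $\lambda_\delta\in C_c^\infty(\R^n)$ be equal to $1$ near $\partial\Omega$ and supported within distance $\delta$ of it, with $|\nabla^m\lambda_\delta|\lesssim\delta^{-m}$. Let $g$ be smooth on $\R^n$. Use the second bound of \eqref{layer}, on both sides of $\partial\Omega$, when $2^k\delta\le1$, and Bernstein's inequality otherwise. Uniformly in $k\ge0$, as $\delta\to0$,
$$2^{k/p}\|\ddk(\lambda_\delta g)\|_p\lesssim\min\{2^k\delta,(2^k\delta)^{1/p-2}\}\bigl(\|g\|_{L_p(\partial\Omega)}+o(1)\bigr).$$
The part $\dot S_0(\lambda_\delta g)$ obeys the bound for $k=0$. Consequently
\begin{equation}\label{bl}
\limsup_{\delta\to0}\|\lambda_\delta g\|_{B^{1/p}}\lesssim\|g\|_{L_p(\partial\Omega)},\qquad\lim_{\delta\to0}\|\lambda_\delta g\|_{B^\tau}=0\quad\text{for }\tau<1/p.
\end{equation}

\emph{The case $s<-2+1/p$.} The function $\kappa-\lambda_\delta$ is a stationary solution, with $u_0=\kappa-\lambda_\delta$ and $f=\Delta\lambda_\delta-\Delta\kappa$. By \eqref{bl} and Lemma \ref{l:loc}(c), these data converge in $X$ to $\kappa$ and $-\Delta\kappa$. By \eqref{MR}, the solution with the limiting data is $\kappa$. This function violates \eqref{BC}.

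\smallskip
\emph{The case $s=-2+1/p$.} For smooth $g$, let $Hg\in C^{1,\alpha}(\overline K)$ be harmonic in $K$, equal to $g$ on $\partial\Omega$ and to $0$ on $\partial D_4$. Then
$$\|Hg\|_{L_p(K)}\lesssim\|g\|_{L_p(\partial\Omega)}.$$
For $p=\infty$ this is the maximum principle. For $p<\infty$, use $|Hg|^p\le H(|g|^p)$ and Green's formula with the solution of $-\Delta w=1$, $w|_{\partial K}=0$, whose gradient is bounded.

Apply \eqref{MR} to the stationary solution $\kappa Hg-\lambda_\delta g$, and let $\delta\to0$. Interior estimates control $\Delta(\kappa Hg)=-[\Delta,\eta]Hg$. So \eqref{bl}, Lemma \ref{l:loc}(c) and Proposition \ref{p:known}(b) give
$$\|\kappa Hg\|_{B^{1/p}_{p,1}(K)}\lesssim\|g\|_{L_p(\partial\Omega)}.$$
The trace of $\kappa Hg$ is $g$. Hence $g\mapsto\kappa Hg$ extends to an isomorphic embedding of $L_p(\partial\Omega)$, or of $C(\partial\Omega)$ if $p=\infty$, into $B^{1/p}_{p,1}(K)$. These spaces contain weakly null sequences of unit vectors, which contradicts Proposition \ref{p:known}(c). The fact that this endpoint trace has no linear right inverse goes back to \cite{Pe,BuG}.

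Theorems \ref{th:main} and \ref{th:unif} are proved.\qed

\begin{remark}
If $\beta:=s+1-1/p\in(0,1)$, the condition $\alpha>\beta$ cannot be weakened to $\alpha=\beta$. We use an argument from the elliptic theory, see \cite{MaSh,BG}. Suppose that $M_X(T)<\infty$, and apply \eqref{MR} to the stationary solution $w=\kappa(1-H1)$. By Proposition \ref{p:known}(b), $w\in B^{s+2}_{p,1}(K)$, so $\nabla w$ has a trace in $B^\beta_{p,1}(\partial\Omega)$. This trace is continuous and normal to $\partial\Omega$, and it does not vanish, by Hopf's lemma. Hence the unit normal belongs to $B^\beta_{p,1}(\partial\Omega)$. That is false if $\partial\Omega$ contains a piece of the $C^{1,\beta}$ graph $x_n=\sum_{k\ge0}2^{-k(1+\beta)}\cos(2^kx_1)$.
\end{remark}

\section{Applications}\label{s:appl}

In this section $\Omega$ is of class $C^2$, the unknown $u$ is vector valued and vanishes on $\partial\Omega$, and $Q$ is a bilinear map with constant coefficients. The equations are model cases of those studied in \cite[Section 3]{DM}. We write $\mathcal M(X)$ for the space of pointwise multipliers of $X$.

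\begin{theorem}\label{th:appl}
\begin{enumerate}
\item[(i)] Let $n\ge3$, $(n-1)/2<p<n$ and $X=\dot B^{n/p-2}_{p,1}(\Omega)$. If $u_0$ is small in $X$ and $P$ is small in $L_\infty(\R_+;\mathcal M(X))$, then
$$u_t-\Delta u+P\cdot\nabla^2u=Q(u,u),\qquad u|_{t=0}=u_0,$$
has a unique small solution in $C_b(\R_+;X)\cap L_1(\R_+;\dot B^{n/p}_{p,1}(\Omega))$.
\item[(ii)] Let $n\ge2$ and $X=\dot B^0_{n,1}(\Omega)$. If $u_0$ is small in $X\cap Y$, then
$$u_t-\Delta u=Q(u,\nabla u),\qquad u|_{t=0}=u_0,$$
has a unique small solution with $u\in C_b(\R_+;X)\cap L_\infty(\R_+;Y)$ and $\nabla u\in L_1(\R_+;\dot B^1_{n,1}(\Omega))$. In particular $\nabla u\in L_1(\R_+;L_\infty(\Omega))$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $p<\infty$ and $-\min(n/p,n/p')<s\le n/p$, the product maps $\dot B^{n/p}_{p,1}\times\dot B^s_{p,1}$ to $\dot B^s_{p,1}$, see \cite[Chapter 2]{BCD}. This passes to $\Omega$ by restriction. In each case, let $E$ be the Banach space named in the statement.

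In (i), the pair $(n/p-2,p)$ is admissible, $\sigma=2<n$, and the product law applies. Thus
$$\|Q(u,w)\|_{L_1(X)}\lesssim\|u\|_E\|w\|_E,\qquad\|P\cdot\nabla^2u\|_{L_1(X)}\lesssim\|P\|_{L_\infty(\mathcal M(X))}\|u\|_E.$$
By Theorem \ref{th:main} and Remark \ref{r:more}, the solution operator of \eqref{heat} maps $X\times L_1(\R_+;X)$ to $E$.

In (ii), we have $\sigma=1<n$. Since $\dot B^1_{n,1}\hookrightarrow L_\infty$,
$$\|Q(u,\nabla w)\|_{L_1(X\cap Y)}\lesssim\|u\|_{L_\infty(X\cap Y)}\|\nabla w\|_{L_1(\dot B^1_{n,1})}.$$
By Theorem \ref{th:unif}(ii) and Remark \ref{r:more}, the solution operator maps $(X\cap Y)\times L_1(\R_+;X\cap Y)$ to $E$.

In both cases the contraction principle in a small ball of $E$ concludes the proof.
\end{proof}

\begin{remark}
Part (i) uses only the scaling invariant norm of the data. Part (ii) includes the viscous Burgers system in the plane. For $n\ge3$, its hypothesis is weaker than smallness in $\dot B^0_{n,1}\cap\dot B^0_{q,1}$ with $q<n/2$, which is assumed in \cite{DM}, because $L_q(\Omega)\hookrightarrow Y$. The space $Y$ is needed even for the linear flow. Indeed $|\int u\Delta\eta\,dx|\lesssim\|\nabla u\|_\infty$, so the proof of \eqref{flux} shows that a nonnegative datum with $\nabla u\in L_1(\R_+;L_\infty)$ must belong to $Y$.
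\end{remark}

\end{document}
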